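\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbf R}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\geo}{\mathrm I(\mathfrak{sl}_n,\R)}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Incidence geometry for tensor representations]{Incidence Geometry in a Weyl Chamber:\\ All Tensor Representations of $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernels of the weights of a representation $\R$ of $\mathfrak{sl}_n$ subdivide the dominant Weyl chamber. Esole, Jackson, Jagadeesan and No\"el enumerated the faces and flats of this geometry for $\R=V\oplus\Lambda^2V$. We treat every tensor representation. In degree at most two we give explicit algebraic generating functions. In degree $d\ge3$ we determine the numbers of faces and flats of every dimension up to a factor $e^{o(n)}$. For instance, the sum of the first $d$ fundamental representations has $\binom nk(n!)^{d-2}\gamma_d^n e^{o(n)}$ faces of dimension $k\ge1$, with an explicit constant $\gamma_d$. The generating functions are algebraic exactly when $d\le2$. For $d\ge3$, the one for flats is not even D-finite.
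\end{abstract}
\maketitle

\section{Introduction}

A representation $\R$ of a reductive Lie algebra $\mathfrak g$ determines an incidence geometry $\mathrm I(\mathfrak g,\R)$, formed by the kernels of its weights inside a closed Weyl chamber \cite{gl}. We count the faces and flats of this geometry when $\mathfrak g=\mathfrak{sl}_n$ and the Young diagrams describing $\R$ are fixed.

\subsection{Physical motivation}
In a five-dimensional supersymmetric gauge theory with gauge algebra $\mathfrak g$ and matter $\R$, the prepotential is piecewise cubic, with breaks along the weight hyperplanes \cite{IMS}. Chambers therefore label Coulomb phases, and flats label mixed Coulomb--Higgs branches. Faces are expected to label crepant partial resolutions of an associated elliptic fibration \cite{box,sl}. Our results are purely combinatorial.

\subsection{Connection to the literature}
For $\R=V\oplus\Lambda^2V$, the chambers were counted by Hayashi, Lawrie, Morrison and Sch\"afer-Nameki \cite{box}. Esole, Jackson, Jagadeesan and No\"el then found the generating functions for faces and flats of all dimensions. These are rational for $\mathfrak{gl}_n$ \cite{gl} and algebraic for $\mathfrak{sl}_n$ \cite{sl}. Later work describes individual geometries of fixed rank, such as $\mathrm I(E_6,\mathbf{27})$ \cite{AE}.

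The enumerations in \cite{gl,sl} are possible because all the hyperplanes involved belong to a reflection arrangement of type $B$. This fails from degree three on. The weights of $\Lambda^dV$ give the $d$-SUM arrangement $x_{i_1}+\dots+x_{i_d}=0$. Adding one variable at a time, and comparing with a generic arrangement, places its number of chambers between $(n!)^{d-1}/(d-1)!^{\,n}$ and $(n!)^{d-1}(e^d/d!)^n$, up to factors $e^{o(n)}$. An estimate of this kind appears in \cite[Lemma 2]{3sum}. We know of no earlier determination of the exponential constant, even for chambers.

Several ideas below are borrowed. The reduction from $\mathfrak{sl}_n$ to $\mathfrak{gl}_n$ in degree two is that of \cite{sl}. Bounding chambers from below by counting generic flats is Zuev's method for threshold functions \cite{Zuev}. The reduction of a sparse linear system to its $2$-core, and the parameter $\xi$ below, occur in work on random XORSAT \cite{DM,PS}. The part of a system outside its core resembles an acyclic automaton \cite{Lis}. Our main external input is the rank formula of Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{rank}.

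\subsection{Results of this paper}
Theorem~\ref{thm:two} gives the generating functions for all representations of degree at most two, with the enumeration of \cite{sl} as one case. Theorems~\ref{thm:faces} and~\ref{thm:flats} cover all remaining tensor representations, uniformly in the dimension of the face or flat. Corollary~\ref{cor:nature} shows that algebraic formulas like those of \cite{sl} cannot exist for them.

\begin{example}
For $d\ge3$, the geometry $\mathrm I(\mathfrak{sl}_n,V\oplus\Lambda^2V\oplus\dots\oplus\Lambda^dV)$ has $(n!)^{d-2}\gamma_d^ne^{o(n)}$ chambers. The constant compares with the elementary bounds as follows.
\[
\begin{array}{c|c|c|c}
d&1/(d-1)!&\gamma_d&e^d/d!\\ \hline
3&0.500&3.109&3.348\\
4&0.167&2.225&2.275\\
5&0.042&1.228&1.237
\end{array}
\]
\end{example}

For $d\ge3$ we do not determine the subexponential factors, and we do not decide whether the generating function for faces is D-finite.

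\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects definitions and quoted results, and Section~\ref{sec:statements} states the theorems. Section~\ref{sec:two} treats degree at most two. Section~\ref{sec:high} deduces the theorems in higher degree from two counting propositions, which are proved in the appendices. Section~\ref{sec:nature} proves Corollary~\ref{cor:nature}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights, faces, and flats}
Put $\sigma(x)=x_1+\dots+x_n$ and
\[
\h_s=\ker\sigma\subset\RR^n,\qquad W=\{x_1\ge\dots\ge x_n\},\qquad W_s=W\cap\h_s.
\]
For partitions $\lambda,\lambda'$, let $V_{\lambda,\lambda'}$ be the irreducible representation of $\mathfrak{gl}_n$ with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,-\lambda'_2,-\lambda'_1)$, or zero if $n$ is too small. A \emph{tensor representation} $\R$ is a finite direct sum of these, with partitions independent of $n$. Its \emph{degree} $d$ is the largest value of $|\lambda|+|\lambda'|$.

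The weights of $\R$ are integer vectors of $\ell^1$-norm at most $d$. Those with $d$ nonzero entries are the \emph{top weights}. For $n\ge d$, they are the permutations of $(1^{|\lambda|},0^{n-d},(-1)^{|\lambda'|})$ for the summands of degree $d$. Their kernels are the \emph{top hyperplanes}. Let $\nu$ be the number of top hyperplanes with a given support. Thus $\nu=1$ for polynomial representations.

A \emph{face} of $\geo$ is the closure of a nonempty subset of $W_s$ obtained by prescribing the signs of all weights and roots. A \emph{flat} is the intersection of $W_s$ with a family of weight hyperplanes. The dimension of either is that of its linear span. Let $b(n,k)$ and $f(n,k)$ be the numbers of $k$-faces and $k$-flats, with $b(0,0)=f(0,0)=1$, and put
\[
B(x,y)=\sum_{n,k}b(n,k)x^ny^k,\qquad F(x,y)=\sum_{n,k}f(n,k)x^ny^k.
\]
Replacing $W_s$ by $W$ defines the faces and flats for $\mathfrak{gl}_n$.

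\subsection{Counting chambers}\label{sec:nbc}
Consider a finite ordered list of nonzero linear forms. An independent subset $S$ is an \emph{nbc set} if each $w\in S$ is the first form of the list in the span of $\{w'\in S:w'\ge w\}$. By the theorems of Whitney and Zaslavsky, the number of chambers equals the number of nbc sets. The number of nbc sets cutting out a given intersection of the hyperplanes is positive and independent of the order. See \cite{St}.

For a set partition $\pi$ of $[n]$ with $|\pi|$ blocks, let $\h_\pi\cong\RR^{|\pi|}$ be the space of vectors constant on blocks. Among the roots $x_i-x_j$, the number of nbc sets cutting out $\h_\pi$ is
\[
\omega(\pi)=\prod_{P\in\pi}(|P|-1)!.
\]
For a subspace $L$, let $\ch(L)$ be the number of chambers cut on $L$ by the root hyperplanes not containing it. Since some $\dim L$ coordinates are independent on $L$, we have $\ch(L)\ge(\dim L)!$.

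\subsection{Sparse random matrices}
We use the following special case of \cite[Theorem 1.1]{rank}. The first assertion is also proved there.

\begin{theorem}[\cite{rank}]\label{thm:rank}
Let $D_1,\dots,D_m$ be independent copies of a positive integer random variable with integer mean $d\ge3$, finite third moment, and probability generating function $\mathcal D$. Suppose that $d\mid m$, and let $m'$ be an independent Poisson variable of mean $m$. The event $\sum D_i=dm'$ has probability $\Omega(m^{-1/2})$. Conditioned on it, choose a uniform $m'\times m$ zero-one matrix with row sums $d$ and column sums $D_i$. Its rank over $\mathbb F_2$, divided by $m$, converges in probability to
\[
1-\max_{0\le a\le1}\bigl(\mathcal D(1-a^{d-1})-1+da^{d-1}-(d-1)a^d\bigr).
\]
\end{theorem}

One can generate this matrix by matching row and column incidences uniformly and conditioning on there being no repeated incidence. If $\sum D_i^2=O(m)$, the latter event has probability bounded away from zero \cite{BS,Ja}.

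\subsection{Notation}
We write $r=d-1$ and $\delta=\delta(n)=\lfloor n/\log^3n\rfloor$. Note that $n^{O(\delta)}=e^{o(n)}$. The letter $C$ denotes constants, which may depend on $\R$ and on a fixed parameter $u$.

\section{Formal statements of results}\label{sec:statements}

\subsection{Degree at most two}
When $d\le2$, each of the families of hyperplanes $x_i=0$, $x_i+x_j=0$, $x_i-x_j=0$ (with $i\ne j$) is either wholly present or absent. Let $\epsilon_0,\epsilon_+,\epsilon_-\in\{0,1\}$ record their presence. The first family comes from $V$, $S^2V$ and their duals, the second from $\Lambda^2V$, $S^2V$ and their duals, and the third from the adjoint representation. Put $\ell=1$ if $\epsilon_0=1$, and $\ell=3-\epsilon_-$ otherwise. Define
\begin{align*}
g(w)&=\frac{1-\epsilon_-w}{1-(\epsilon_-+y)w},& N_0&=\frac{1-x^2}{1-x^2-x^2y},\\
S_B(t)&=\frac y{(1-xt)(1-x/t)}-y,& S_F(t)&=\frac{x^2y\,g(xt)\,g(x/t)}{(1-xt)(1-x/t)},\\
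E_B&=\frac1{1-x}-(1-\epsilon_0)x(1+y),& E_F&=1+\frac{x^\ell g(x)}{1-x},\\
D_B&=N_0\Bigl(\frac1{1-x}-(1-\epsilon_0)x\Bigr),& D_F&=N_0\Bigl(1+\frac{x^\ell}{1-x}\Bigr),
\end{align*}
and
\[
V_F=N_0\Bigl(\epsilon_0xy+\frac{\epsilon_-x^2y}{1-x}+\frac{x^2y^2D_F}{1-\epsilon_-x^2}\Bigr).
\]
For $S\in\{S_B,S_F\}$ and small $x,y>0$, let $\rho_j$ and $q_j$ be the zeros and poles of $1-S(t)$ in $|t|<1$. There are at most two of each. Define the algebraic function
\begin{equation}\label{eq:M}
M[S]=\frac1{1-S(1)}\prod_j\frac{1-\rho_j}{1-q_j}.
\end{equation}

\begin{theorem}\label{thm:two}
Let $d\le2$. If $\epsilon_+=1$, then
\begin{align*}
B&=D_B+\frac1y\Bigl(\frac{E_B}{1-S_B(1)}-2E_BM[S_B]+D_B\Bigr),\\
F&=D_F+\frac1y\Bigl(\frac{g(x)E_F}{1-S_F(1)}-2E_FM[S_F]+D_F-V_F\Bigr).
\end{align*}
If $\epsilon_+=0$, then
\begin{align*}
B&=(1-\epsilon_0)\Bigl(1+\frac x{1-x-xy}\Bigr)+\frac{\epsilon_0}{1-x}\Bigl(1+\frac{x^2y}{(1-x-xy)^2}\Bigr),\\
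F&=1+\frac{g(x)-1}y+\frac{\epsilon_0}{1-x}\Bigl(\frac{x(g(x)-1)^2}y+(1-\epsilon_-)x^2\Bigr).
\end{align*}
\end{theorem}

The geometry of \cite{sl} is the case $(\epsilon_0,\epsilon_+,\epsilon_-)=(1,1,0)$.

\begin{example}
For $\R=\Lambda^2V$, the coefficients of $x^4$ in $B$ and $F$ are $1+4y+5y^2+2y^3$ and $1+y+y^2+y^3$.
\end{example}

\subsection{Degree at least three}
Let $d\ge3$. For $0<u<1$ and $0<z<-\log u$, put
\[
K(u,z)=\sum_{a\ge1}\frac{u^a}a(e^{az}-1-az)=\log\frac{1-u}{1-ue^z}-\frac{uz}{1-u}.
\]
As a series in $z$, this has positive coefficients from degree two on, so $zK_z/K$ increases strictly from $2$ to $\infty$. Let $z=z(u)$ be the solution of $zK_z=dK$, and define the following functions of $u$:
\begin{gather*}
\beta=\frac zd,\qquad \theta=\frac{z(1-ue^z)}{e^z-1},\qquad \alpha=\beta+\theta,\\
c=\frac{K_z}z=\frac u{(1-u)\theta},\qquad p=\theta-(d-2)\beta-\log u.
\end{gather*}
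The functions $z,\beta,\theta,\alpha$ extend smoothly to $u=0$. There $\xi=z(0)$ is the positive solution of $\xi/d+\xi/(e^\xi-1)=1$, so $\alpha(0)=1$ and $\theta(0)=\theta_0:=1-\xi/d$. All four functions tend to zero as $u\to1$. Set
\[
\gamma_d=\frac{e^{(d-1)\theta_0}}{(d-1)!\,\theta_0},\qquad
\psi_u(\kappa)=\kappa\log\frac{\nu c(u)}{(d-1)!}+p(u),\qquad
\Psi(\kappa)=\inf_{0<u<1}\psi_u(\kappa).
\]

\begin{theorem}\label{thm:faces}
Let $d\ge3$. Uniformly for $1\le k\le n-1$,
\[
b(n,k)=\binom nk(n!)^{d-2}(\nu\gamma_d)^n\,e^{o(n)}.
\]
Moreover, the $d$-SUM arrangement in $\RR^n$ has $(n!)^{d-1}\gamma_d^ne^{o(n)}$ chambers.
\end{theorem}

\begin{theorem}\label{thm:flats}
Let $d\ge3$. Uniformly for $1\le k\le n-1$,
\[
f(n,k)=n^{(d-2)(n-k)}\exp\bigl(n\Psi(1-k/n)+o(n)\bigr).
\]
The function $\Psi$ is continuous on $[0,1]$. It is given parametrically by $\Psi(\alpha(u))=\psi_u(\alpha(u))$, and has end values $\Psi(0)=0$ and $\Psi(1)=\log(\nu\gamma_d)-(d-2)$.
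\end{theorem}

\begin{corollary}\label{cor:nature}
For a tensor representation of degree $d$, the following are equivalent: $d\le2$; $B$ is algebraic; $F$ is algebraic; $F$ is D-finite.
\end{corollary}

\section{Degree at most two: proof of Theorem~\ref{thm:two}}\label{sec:two}

A \emph{run} is a group of consecutive coordinates constrained to be equal, of length one unless $\epsilon_-=1$. The series $g(x)$ enumerates lists of runs, with $y$ marking their number.

Suppose first that $\epsilon_+=0$. If $\epsilon_0=0$, the faces are those of $W_s$. If $\epsilon_0=1$, a nonzero face consists of a nonempty composition of the positive coordinates, some zeros, and a nonempty composition of the negative coordinates. A flat is a list of runs or, if $\epsilon_0=1$, either two nonempty lists separated by zeros or the origin. The origin is already a list of runs when $\epsilon_-=1$ or $n\le1$. The equation $\sigma=0$ lowers dimensions by one, which gives the stated formulas. From now on let $\epsilon_+=1$.

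\subsection{Faces and flats for $\mathfrak{gl}_n$}
Given a point of $W$, go through the nonzero absolute values of its coordinates in decreasing order. For each, record the \emph{level} $(a,b)$ giving the numbers of positive and negative coordinates with that absolute value. The point is a positive combination of the vectors $(1^i,0^{n-i-j},(-1)^j)$, where $(i,j)$ runs over the partial sums of the levels. Every face or flat containing the point contains these vectors, so the sign of $\sigma$ can be tested on them. Following \cite{sl}, call a cone \emph{null} if $\sigma$ vanishes on it, and \emph{bi-signed} if $\sigma$ takes both signs.

Suppose that $S(t)$ enumerates steps, with $t$ marking height. Spitzer's identity \cite{Sp,Ge} says that the sequences of steps whose partial heights are all nonnegative are enumerated by
\[
\exp\Bigl(\sum_{i\ge1}\frac1i\sum_{h\ge0}[t^h]S(t)^i\Bigr).
\]
In our two cases $S(t)=S(1/t)$, and $1-S(t)$ is a constant multiple of
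\[
\prod_j\frac{(1-\rho_jt)(1-\rho_j/t)}{(1-q_jt)(1-q_j/t)}.
\]
Expanding its logarithm on $|t|=1$ identifies Spitzer's series with \eqref{eq:M}.

If $\epsilon_0=1$, a face is a sequence of levels followed by zeros. Levels are the steps enumerated by $S_B$, with height $a-b$. If $\epsilon_0=0$, the three faces in which given levels are followed by just one coordinate, positive, zero or negative, merge into one. The merged face has the dimension of the negative one, and satisfies $\sigma\ge0$ exactly when the negative one does. Thus all faces, the faces with $\sigma\ge0$, and the null faces are enumerated by
\[
E_B/(1-S_B(1)),\qquad E_BM[S_B],\qquad D_B.
\]

A flat is determined by the weights vanishing at a generic point of it. Read the coordinates inwards from both ends. A \emph{tie} consists of $a\ge1$ coordinates on the left with a common value and $b\ge1$ on the right with the opposite value. A \emph{gap} consists of a left and a right list of runs. A flat is uniquely described by a sequence of pairs (gap, tie), followed either by one final list of runs, or by a gap and at least $\ell$ zeros. The bound $\ell$ arises because a single zero is not detected when $\epsilon_0=0$, and two zeros look like a tie $(1,1)$ when also $\epsilon_-=0$. The dimension is the number of ties and runs.

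Group the left list of a gap, the next tie, and the following right or final list into one step. These steps are enumerated by $S_F$. Among the test vectors ending in a given gap, $\sigma$ is smallest when the right list is $-1$ and the left list is $0$. In a final list it is smallest when the whole list is $-1$. Hence $\sigma\ge0$ on the flat exactly when the right or final list preceding the steps is empty and all partial heights are nonnegative. A flat is null exactly when it has no runs and all its ties have $a=b$. The three series are now
\[
g(x)E_F/(1-S_F(1)),\qquad E_FM[S_F],\qquad D_F.
\]

\subsection{Passing to $\mathfrak{sl}_n$}
Send a face or flat $X_s$ for $\mathfrak{sl}_n$ to the smallest face or flat $X$ for $\mathfrak{gl}_n$ containing it. This map is injective because $X_s=X\cap\h_s$. A face lies in the image exactly when $\sigma$ vanishes at a relative interior point, that is, when it is null or bi-signed. The dimension drops by one in the bi-signed case. Inclusion and exclusion give the formula for $B$.

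A flat in the image is also null or bi-signed. Indeed, if $\sigma$ has constant weak sign on $X$, then every level of a generic point of $X_s$ has $a=b$. The smallest flat through that point is then null, unless the point has a single undetected zero, in which case it is bi-signed.

Conversely, every null flat lies in the image. A bi-signed flat $X$ lies in it unless $\sigma$ is proportional on $X$ to a weight. Use the values of the ties and runs as coordinates on the span of $X$. In $\sigma$, a tie has coefficient $a-b$ and a run has its length as coefficient. A weight that changes sign on $X$ is either a multiple of one run of the final list, or the sum of two runs. The first case needs $\epsilon_0=1$ or length at least two. In the second, the two runs lie in the final list or on opposite sides of a gap.

So in an excluded flat all ties have $a=b$, and the only runs are one such run or two such runs of equal length. What follows a gap in such a flat is a nonempty null pattern, enumerated by $D_F-1$. The excluded flats are therefore enumerated by $V_F$, and the formula for $F$ follows. \qed

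\section{Relating faces and flats to sparse linear systems}\label{sec:high}

From now on $d\ge3$. Let $\A_n$ consist of the top hyperplanes in $\RR^n$ and the kernels of all nonzero integer vectors of $\ell^1$-norm at most $d$ with fewer than $d$ nonzero entries. It contains all weight and root hyperplanes. We identify a hyperplane with a defining form. For $H\subset\A_n$, write $H/\pi$ for the list of restrictions to $\h_\pi$. Each restriction is zero or defines a member of $\A_{|\pi|}$.

\subsection{Two counting propositions}
For a partition $\pi$ with $s$ blocks, let $T(\pi)$ count the sequences of $s$ tuples in $[n]^d$ from which one entry per tuple can be chosen so as to meet every block. Put
\[
Z(n,s)=\frac{(\nu/d!)^s}{n!\,s!}\sum_{|\pi|=s}\omega(\pi)T(\pi).
\]

\begin{proposition}\label{prop:upper}
Fix $u\in(0,1)$ and put $Y=\nu c(u)n^{r-1}/r!$. For $1\le s\le n'\le n$,
\[
Z(n',s)\le Cn^2\,Y^se^{np(u)}.
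\]
\end{proposition}

Call a pair $(\pi,H)$ \emph{clean} if $H$ is a set of top hyperplanes whose supports each meet $d$ distinct blocks, $H/\pi$ is linearly independent, and its span contains no other member of $\A_{|\pi|}$. Deleting members of $H$ preserves cleanness. If $\pi$ is discrete, we simply call $H$ clean. Put
\[
\Lambda(u)=\psi_u(\alpha(u))\quad(0<u<1),\qquad \Lambda(0)=\log(\nu\gamma_d)-(r-1).
\]

\begin{proposition}\label{prop:lower}
Fix $u\in[0,1)$, and let $s$ be an integer with $\alpha(u)n-4\delta\le s\le\alpha(u)n-3\delta$. Then
\[
\sum_{(\pi,H)\ \mathrm{clean},\ |H|=s}\omega(\pi)\ \ge\ n!\,n^{(r-1)s}e^{n\Lambda(u)-o(n)}.
\]
For $u=0$ the discrete partition alone suffices, so there are at least $(n!)^r(\nu\gamma_d)^ne^{-o(n)}$ clean sets of size $s$.
\end{proposition}

These are proved in Appendices~\ref{app:upper} and~\ref{app:lower}. We now deduce Theorems~\ref{thm:faces} and~\ref{thm:flats}.

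By Lemma~\ref{lem:calculus}, we have $p>0$, and $c\to\infty$ as $u\to1$. Also $c/u\to1/\theta_0$ as $u\to0$. Hence $\Psi$ is finite on $[0,1]$. Being an infimum of affine functions, it is concave and upper semicontinuous, and so continuous. Taking the two limits in $u$ gives
\begin{equation}\label{eq:ends}
\Psi(0)\le0,\qquad \Psi(1)\le\lim_{u\to0}\psi_u(1)=\Lambda(0).
\end{equation}
To prove uniformity in $k$, it suffices to treat sequences along which $1-k/n$ has a limit $\kappa$.

\subsection{Upper bounds}

\begin{lemma}\label{lem:encode}
If a partition $\pi$ of $[n]$ has $s+j$ blocks, the number of $s$-subsets $H\subset\A_n$ with $H/\pi$ independent is at most
\[
C\,T(\pi)\,\frac{(\nu/d!)^{s+j}}{(s+j)!}\cdot\frac{(C/n^{r-1})^j}{j!}.
\]
\end{lemma}

\begin{proof}
A nonzero maximal minor assigns distinct blocks to the members of $H$, each block meeting the corresponding support. Order $H$ and order the $j$ unused blocks. Encode a top hyperplane by any of the $d!$ orderings of its support, with one of $\nu$ labels. Encode any other member by any of $n$ tuples whose first $r$ entries list its support and whose last entry is arbitrary, with one of $O(1)$ labels. Encode an unused block by any of the $n^r$ tuples starting with its least point.

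The resulting sequence is counted by $T(\pi)$, and with its labels it determines the ordered data. So the required number, multiplied by $s!\,j!\,n^{rj}$, is at most $T(\pi)(\nu/d!+C/n)^s$. Finally, $(s+j)!/s!\le n^j$.
\end{proof}

Let $X$ be a $k$-face or $k$-flat of $\geo$, and let $x$ be a generic point of $X$. Its equal coordinates determine a composition of $n$ into $n'=n-i$ parts. There are at most $n^i/i!$ such compositions. Regard $x$ as a point of the open Weyl chamber of $\RR^{n'}$, and let $L$ be the intersection of the members of $\A_{n'}$ through it. Then $L\cap\h_s$ is the span of $X$, so $k'=\dim L$ is $k$ or $k+1$. Given the composition, a flat $X$ is determined by $L$, and a face $X$ is determined by the $k'$-face of $\A_{n'}$ containing $x$.

\emph{Faces.} By Lemma~\ref{lem:encode} for the discrete partition, $\A_{n'}$ has at most $Cn'!\,Z(n',n')$ independent sets. A $k'$-face is a chamber of the restriction to some $L$. Joining a fixed basis of the equations of $L$ to an nbc set of that restriction gives an independent set with a marked subset of size $n'-k'$. By symmetry, at most $C\binom{n'}{k'}Z(n',n')$ of the $k'$-faces lie in the open Weyl chamber. Since $n/Y=O(1)$, Proposition~\ref{prop:upper} gives
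\[
b(n,k)\le n^{O(1)}\binom nk\sum_i\frac{n^i}{i!}Y^{n-i}e^{np(u)}
\le n^{O(1)}\binom nk n^{(r-1)n}e^{n\psi_u(1)}.
\]
Letting $u\to0$ and using \eqref{eq:ends} proves the upper bound for $b(n,k)$. The same estimate for independent sets bounds the number of chambers of the $d$-SUM arrangement.

\emph{Flats.} The number of $k'$-dimensional intersections $L$ that meet the open Weyl chamber is $\sum\ch(L)/n'!$, summed over those $L$ lying in no root hyperplane. Choose a basis $H\subset\A_{n'}$ of the equations of $L$. An nbc set of the roots restricted to $L$ is also an nbc set of the unrestricted roots. If it cuts out $\h_\pi$, then $H/\pi$ is independent. Thus $\ch(L)\le\sum\omega(\pi)$, summed over $\pi$ with $H/\pi$ independent. By Lemma~\ref{lem:encode}, our count is at most
\[
C\sum_jZ(n',n'-k'+j)\frac{(C/n'^{\,r-1})^j}{j!}\le n^{O(1)}Y^{n'-k'}e^{np(u)}\exp\bigl(C(n/n')^{r-1}\bigr).
\]
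For $n'\ge n/\log^2n$, the last factor is $e^{o(n)}$. Smaller values of $n'$ account for only $n^{O(n/\log^2n)}=e^{o(n)}$ flats in total. Summing over compositions gives
\[
f(n,k)\le Y^{n-k}e^{np(u)+o(n)}.
\]
Taking the infimum over $u$ proves the upper bound in Theorem~\ref{thm:flats}.

\subsection{Lower bounds}
Identify $\h_s$ with $\RR^{n-1}$ through the first $n-1$ coordinates. Each $k$-face of the weight arrangement in all of $\h_s$ contains an $S_n$-translate of a $k$-face of $\geo$. Hence $n!\,b(n,k)$ is at least the number of such faces. Similarly,
\begin{equation}\label{eq:orbit}
n!\,f(n,k)\ge\sum_L\ch(L),
\end{equation}
where $L$ runs over the $k$-dimensional intersections of weight hyperplanes in $\h_s$. Indeed, $L$ meets at least $\ch(L)$ translates of $W_s$ in dimension $k$. Let $\varphi(n,k)$ be the number of these subspaces $L$.

\begin{lemma}\label{lem:pin}
Uniformly for $1\le k\le n-1$ and $s=n-k$, we have $\varphi(n,k)\ge(s!)^r(\nu\gamma_d)^se^{-o(n)}$.
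\end{lemma}

\begin{proof}
For large $n$ the weights span $\h_s^*$, so $\varphi(n,k)\ge1$ and we may assume $s\ge\sqrt n$. Put $n_0=s-\lceil s/\log^{3/2}s\rceil$. Proposition~\ref{prop:lower} supplies $(s!)^r(\nu\gamma_d)^se^{-o(n)}$ clean sets $H$ on the first $n_0$ coordinates, each with a solution space of dimension $j=O(s/\log^3s)$. Choose $j$ coordinates parametrizing that space. A nonzero polynomial of degree at most $|\A_{n_0}|$ cannot vanish on a grid of larger side. So there is a solution $y$, lying on no other member of $\A_{n_0}$, whose chosen coordinates are positive integers of size $O(n^d)$. We add equations that single out the line through $y$.

Choose a top weight, with nonzero coordinate sum if possible. Impose all its permutations supported on $d+1$ new variables. This forces those variables to have a common value $x_*$, and forces $x_*=0$ if the sum is nonzero. In either case, every top weight takes the same value on $x$ as on $\bar x=(x_i-x_*)_i$. Two nonzero entries of the chosen weight are equal. Filling unused positions with the new variables, we can therefore impose
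\[
\bar x_a=0,\qquad \bar x_a+\bar x_b=0,\qquad \bar x_a+\bar x_b+\varepsilon\bar x_c=0
\]
on further distinct variables, for some fixed sign $\varepsilon$. Negation, copying and addition thus cost $O(1)$ new variables each.

Take one more variable $x_t$. Using binary expansions, impose $\bar x_i=y_i\bar x_t$ for the $j$ chosen coordinates. This needs $O(j\log n)=o(s-n_0)$ variables. Impose $\bar x_a=0$ on more variables until $s$ have been used, or $s+1$ if all top weights have sum zero. Together with $H$, these equations define a subspace of $\RR^n$ of dimension $k+1$. It contains the last coordinate vector in the first case and $(1,\dots,1)$ in the second. So its intersection with $\h_s$ has dimension $k$, and on that intersection $(\bar x_1,\dots,\bar x_{n_0})$ ranges over $\RR y$. The intersection therefore determines $H$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:faces}]
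For $k\le3\delta$, use $n!\,b(n,k)\ge\varphi(n,k)$ and Lemma~\ref{lem:pin}. Otherwise consider the clean sets $H$ in $\RR^{n-1}$ of size $s=n-1-3\delta(n-1)$, and their subsets $H'$ of size $n-1-k$. Distinct pairs $H'\subset H$ give distinct pairs of nested intersections, the larger having dimension $k$. By Section~\ref{sec:nbc}, each intersection has at least as many chambers as it contains intersections. Thus
\[
n!\,b(n,k)\ge\binom s{n-1-k}(n!)^r(\nu\gamma_d)^ne^{-o(n)}.
\]
The binomial coefficient is at least $\binom nkn^{-O(\delta)}$, as required. Likewise, the $d$-SUM arrangement has at least as many chambers as there are clean sets.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:flats}]
By \eqref{eq:orbit} and Lemma~\ref{lem:pin},
\[
f(n,k)\ge\binom nk^{-1}((n-k)!)^{r-1}(\nu\gamma_d)^{n-k}e^{-o(n)}.
\]
With \eqref{eq:ends}, this settles $\kappa=0$ and $\kappa=1$, and gives the two end values of $\Psi$.

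Now let $(\pi,H)$ be clean on $n_1\le n-1$ points, and let $L_H\subset\RR^{n_1}$ be the solution space. Restriction to $\h_\pi$ is injective on the span of $H$. That span therefore contains no other member of $\A_{n_1}$, and $L_H$ determines $H$. The roots vanishing on $L_H\cap\h_\pi$ are exactly those inside blocks of $\pi$, and they satisfy the same linear relations on $L_H$ as on $\RR^{n_1}$. By Section~\ref{sec:nbc},
\[
\ch(L_H)\ge\sum_{\pi:\ (\pi,H)\text{ clean}}\omega(\pi).
\]
Adding $n-1-n_1$ free coordinates multiplies the number of orderings by $(n-1)!/n_1!$. Put $s=n-1-k$. If $s$ is in the range of Proposition~\ref{prop:lower} for $n_1$ and $u$, then \eqref{eq:orbit} gives
\begin{equation}\label{eq:lowflat}
f(n,k)\ge n_1^{(r-1)s}e^{n_1\Lambda(u)-o(n)}.
\end{equation}
Taking $n_1=n-1$ and comparing with the upper bound shows that $\Lambda(u)\le\Psi(\alpha(u))$. The reverse inequality holds by definition.

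Finally, let $0<\kappa<1$, and choose $u$ with $\kappa<\alpha(u)<1$. Take the least $n_1$ with $\alpha(u)n_1-3\delta(n_1)\ge s$. Then \eqref{eq:lowflat} applies, and $n_1/n\to\kappa/\alpha(u)<1$. Let $\alpha(u)$ decrease to $\kappa$ and use the continuity of $\Psi$.
\end{proof}

\section{The generating functions: proof of Corollary~\ref{cor:nature}}\label{sec:nature}

Theorem~\ref{thm:two} covers $d\le2$, since algebraic series are D-finite. Let $d\ge3$. By Theorem~\ref{thm:faces}, $B$ converges on no neighborhood of the origin, so it is not algebraic.

Suppose that $F$ is D-finite. D-finiteness is preserved by monomial changes of variables and by Hadamard products \cite{Lip}. Hence
\[
\Phi(x,y)=\sum_{n,k}\frac{f(n,k)}{((n-k)!)^{r-1}}\,x^ny^{n-k}
\]
satisfies a linear differential equation in $x$ with coefficients in $\mathbb Q[x,y]$. For $y>0$, its radius of convergence $\rho(y)$ is a singularity by Pringsheim's theorem. So the leading coefficient of the equation vanishes at $(\rho(y),y)$. It follows that any finite limit of $(1-\rho(y))^d/y$ as $y\to0$ is an algebraic number.

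By Theorem~\ref{thm:flats},
\[
-\log\rho(y)=\max_{0\le\kappa\le1}\bigl(\Psi(\kappa)-(r-1)(\kappa\log\kappa-\kappa)+\kappa\log y\bigr).
\]
Take $y=r!\,\alpha(u)^{r-1}/(\nu c(u))$. If we replace $\Psi$ by its upper bound $\psi_u$, the expression is concave and stationary at $\kappa=\alpha(u)$, where $\Psi$ and $\psi_u$ agree. Hence $\rho(y)=ue^{-r\theta}$.

Let $u=1-\varepsilon\to1$. The equation $zK_z=dK$ gives $z/\varepsilon\to\zeta$, where $\zeta\in(0,1)$ is the solution of
\begin{equation}\label{eq:zeta}
-\log(1-\zeta)=\zeta+\frac{\zeta^2}{d(1-\zeta)}.
\end{equation}
Consequently $\theta\sim\varepsilon(1-\zeta)$, $\alpha\sim\varepsilon(1-r\zeta/d)$ and $1/c\sim\varepsilon^2(1-\zeta)$. Thus $y\to0$ and
\[
\frac{(1-\rho(y))^d}y\longrightarrow\frac{\nu d^d}{r!}\cdot\frac{(1-r\zeta/d)^2}{1-\zeta}.
\]
This makes $\zeta$ algebraic. Then \eqref{eq:zeta} contradicts the Hermite--Lindemann theorem, by which $e^a$ is transcendental for every nonzero algebraic $a$. \qed

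\appendix

\section{Properties of the auxiliary functions}

Put $G=u/(1-u)$, $G_1=u/(1-u)^2$ and $\mu=r\theta/(1-u)$. For $u>0$, the definitions give
\begin{equation}\label{eq:ids}
K=z^2c/d,\qquad \theta=G/c,\qquad \mu=rG_1/c,\qquad uK_u=K_z-zG_1.
\end{equation}
Let $\mathcal D(y)=K(u,zy)/K(u,z)$, extended by continuity to $u=0$. It is a probability generating function with mean $d$ and exponential tails.

\begin{lemma}\label{lem:compare}
For $0\le u<1$ we have $\mu<1$, and $\mathcal D(1-a^r)\le1-da^r+ra^d$ for $0\le a\le1$.
\end{lemma}

\begin{proof}
With $y=1-a^r$, the right side is $\mathcal E(y)=dy-r+r(1-y)^{d/r}$. The function $\mathcal D-\mathcal E$ vanishes at $0$ and $1$. Put $v=ue^z$, $w=z(1-y)$ and $q(w)=(1-e^{-w})/(1-ve^{-w})$. Differentiation gives
\[
(\mathcal D-\mathcal E)'(y)=d\bigl((w/z)^{1/r}-q(w)/q(z)\bigr).
\]
This has the sign of $\chi(z)-\chi(w)$, where $\chi(w)=\log q(w)-\frac1r\log w$. The function
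\[
w\chi'(w)=\frac{1-v}{1-ve^{-w}}\cdot\frac w{e^w-1}-\frac1r
\]
is strictly decreasing, and is positive near zero. If $\chi'(z)\ge0$, then $\mathcal D-\mathcal E$ would be strictly increasing, which is impossible. So $\chi'(z)<0$, and this says exactly that $\mu<1$. As $\chi$ first increases and then decreases on $(0,z)$, the function $\mathcal D-\mathcal E$ first decreases and then increases on $(0,1)$. It is therefore nonpositive.
\end{proof}

\begin{lemma}\label{lem:calculus}
The function $c$ is an increasing bijection from $(0,1)$ to $(0,\infty)$. With primes denoting derivatives in $\log u$, we have $p'=-\alpha\,(\log c)'$. In particular, $p>0$.
\end{lemma}

\begin{proof}
The function $K/z^d$ is stationary in $z$ at $z(u)$, where its value is $cz^{1-r}/d$. Its logarithmic derivative along the curve is therefore $uK_u/K=(1-\mu/r)/\beta$. This gives
\begin{equation}\label{eq:dc}
\beta(\log c)'=(r-1)\beta'+1-\mu/r.
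\end{equation}
Also $\theta'=\mu/r-\theta(\log c)'$. Together these yield $p'=-\alpha(\log c)'$.

Differentiating $zK_z=dK$ gives $(zK_{zz}/K_z-r)(z'+1)=1-\mu$. The first factor is the variance of $\mathcal D$ divided by $d$, so $z'>-1$. Now \eqref{eq:dc} gives $\beta(\log c)'>2/d-1/r>0$. Finally, $c\to0$ as $u\to0$, while $c\ge G_1\to\infty$ and $p\to0$ as $u\to1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

Put $\eta=\nu/(r!\,Y)$. For real $x>0$, define $u_x$ by $\eta x^{r-1}c(u_x)=1$. It decreases with $x$, and $u_n=u$. Put
\[
P(x)=x\,p(u_x),\qquad h_x(v)=\eta rx^{r-1}G(v)-\log v.
\]
Lemma~\ref{lem:calculus} and \eqref{eq:ids} give
\begin{equation}\label{eq:P}
\frac{dP}{dx}=h_x(u_x)>0,\qquad P(x)=-(r-1)\beta(u_x)x+\int_0^xh_t(u_x)\,dt.
\end{equation}
Since $P(n')\le P(n)=np(u)$, it suffices to prove $Y^{-s}Z(n',s)\le Cn^2e^{P(n')}$.

\subsection{The core}
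Take a sequence counted by $T(\pi)$. While some block contains exactly one entry of the remaining tuples, remove that block with that tuple. The remaining tuples still have distinct representatives in the remaining blocks. The process stops at a \emph{core} of $m\ge1$ blocks and $m$ tuples, in which each block contains at least two entries. Let $x_0$ be its number of points, and call the removed part the \emph{mantle}. Each mantle tuple has one entry in its own block. Its other $r$ entries lie in the core or in blocks removed later.

For fixed $m$ and $x_0$, the contribution to $Y^{-s}Z(n',s)$ is at most $I\cdot J$, where
\[
I=\frac{(dm)!}{m!^2}\Bigl(\frac\eta d\Bigr)^m[u^{x_0}z^{dm}]K(u,z)^m.
\]
Here $(n'-x_0)!\,J$ is the weighted number of mantles on a given set of points. Each mantle block has weight $\eta$ and carries an $r$-tuple of points and a linear order. The linear order combines the factor $(|P|-1)!$ of $\omega$ with the choice of the entry lying in the block.

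By continuity there is $x_1>0$ with $\beta(u_{x_1})x_1=m$. Put $U(x)=u_{\max(x,x_1)}$, a nonincreasing function. Bound the coefficient in $I$ by evaluating at $u_{x_1}$ and $z(u_{x_1})$. At this point $d^rm^{r-1}\eta K/z^d=1$. Stirling's formula therefore gives
\begin{equation}\label{eq:I}
I\le Ce^{-(r-1)m}u_{x_1}^{-x_0}\le C\exp\Bigl(-(r-1)m-\int_0^{x_0}\log U\Bigr).
\end{equation}

\subsection{The mantle}
Order $[n']^r$ so that each $[x]^r$ is an initial segment. Start a list with the core points. At step $j$, read the $j$th tuple as a tuple of positions in the list. Append, in any order, the $N_j$ mantle blocks that carry the corresponding tuple of points. This process reaches every block, because the unlisted block removed last carries a tuple of listed points.

Summing over the orders shows that $J\le\sum\prod_j\eta^{N_j}/N_j!$. The sum is over the numbers $N_j$ and the block sizes, subject to two conditions: the sizes total $n'-x_0$, and a block appended at step $j$ after $x$ points satisfies $j\le x^r$. For such a block of size $a$,
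\[
U(j^{1/r})^a\ge\exp\int_x^{x+a}\log U.
\]
Insert these inequalities and then drop both conditions. As $G\circ U$ is nonincreasing,
\begin{align*}
J&\le\exp\Bigl(\eta\sum_{j\le n'^r}G\bigl(U(j^{1/r})\bigr)-\int_{x_0}^{n'}\log U\Bigr)\\
&\le\exp\Bigl(\int_0^{n'}\eta rx^{r-1}G(U(x))\,dx-\int_{x_0}^{n'}\log U\Bigr).
\end{align*}
With \eqref{eq:I}, this gives $IJ\le Ce^Q$, where
\[
Q=-(r-1)m+\int_0^{n'}h_x(U(x))\,dx.
\]
If $x_1\le n'$, then $Q=P(n')$ by \eqref{eq:P}. Suppose that $x_1>n'$. The function $h_x(v)$ is convex in $\log v$, with derivative $\mu(u_x)-1<0$ at $u_x$. So $h_x(u_{x_1})\ge h_x(u_x)$ for $x\le x_1$, and
\[
Q=P(x_1)-\int_{n'}^{x_1}h_x(u_{x_1})\,dx\le P(n').
\]
There are at most $n^2$ pairs $(m,x_0)$, which completes the proof. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

We construct a clean pair at random, with probability of success bounded away from zero, and then show that no single pair is too likely. Put $\tilde K=K/u$ and $\tilde G=G/u$, extended by continuity to $u=0$. When $u=0$, all blocks below have size one and the powers of $u$ are to be omitted. Set
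\[
m=d\lfloor\beta(n-\delta)/d\rfloor,\qquad N=\lfloor\theta(n-\delta)\rfloor,\qquad
\Xi=\frac{\nu^{m+N}\tilde K^m\tilde G^N(dm)!\,n^{rN}}{u^{n-m-N}z^{dm}\,m!^2\,N!\,d!^m\,r!^N}.
\]
By \eqref{eq:ids}, we have $K/(\beta^2d!)=G/(\theta\,r!)=c/r!$. Stirling's formula then gives
\begin{equation}\label{eq:Xi}
\Xi=n^{(r-1)s}e^{n\Lambda(u)+o(n)}.
\end{equation}

\subsection{A random system}
Give each of $m$ core blocks an independent size $a\ge1$ and degree $D\ge2$, with joint probability $u^{a-1}(az)^D/(a\,D!\,\tilde K)$. The degree has generating function $\mathcal D$. Choose $m'$ and condition on $\sum D_i=dm'$, as in Theorem~\ref{thm:rank}. Distribute the entries of $m'$ ordered $d$-tuples uniformly among the core blocks, subject to the degrees. Let each entry be a uniform point of its block.

Give each of $N$ mantle blocks an independent size $a$ with probability $u^{a-1}/\tilde G$. Let $n_1$ be the total number of points. Each mantle block \emph{owns} a tuple whose first entry is uniform in that block and whose other $r$ entries are independent and uniform among all $n_1$ points. Give every tuple a uniform label in $[\nu]$. If $n_1\le n$, embed the points uniformly in $[n]$, and make the unused points singleton blocks. This defines $\pi$. Number the top hyperplanes on each support, so that a labelled tuple with distinct entries specifies one of them.

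Draw an arrow from each mantle block to the mantle blocks containing its last $r$ entries. Call a mantle tuple \emph{bad} if it has two entries in one block or its owner lies on a directed cycle. We claim that the following event $\mathcal G$ has probability bounded away from zero.
\begin{enumerate}
\item We have $m'=m+O(n^{2/3})$ and $n_1=n-\delta+O(n^{2/3})$. The mantle has $(\mu/r+o(1))n$ points, all sizes and degrees are at most $\log^2n$, and $\sum D_i^2=O(n)$.
\item At most $\sqrt n$ mantle tuples are bad.
\item No core tuple repeats a block, and the incidence matrix of core tuples and core blocks has rank $m-o(n)$ over $\mathbb F_2$.
\end{enumerate}
Before conditioning, the mean sizes of core and mantle blocks are $(1-\mu/r)/\beta$ and $\mu/(r\theta)$. By the exponential tails and Chebyshev's inequality, (1) fails with probability $O(1/n)$, and hence with probability $o(1)$ after conditioning. Given sizes satisfying (1), the expected number of blocks on cycles is at most $\sum_{l\ge1}(\mu+o(1))^l=O(1)$, by Lemma~\ref{lem:compare}. The expected number of mantle tuples repeating a block is $O(\log^2n)$. So (2) holds with probability $1-o(1)$. Finally, Lemma~\ref{lem:compare} shows that the limit in Theorem~\ref{thm:rank} is $1$. By the remark after that theorem, (3) has probability bounded away from zero. This proves the claim.

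Multiplying the probabilities of the choices, an individual outcome in $\mathcal G$ has probability at most
\[
e^{o(n)}\,\frac{u^{n-m-N}z^{dm}}{\nu^{m+N}\tilde K^m\tilde G^N(dm)!\,n^{rN}\,n!}\prod_{P\in\pi}\frac1{|P|}.
\]
Let $\Sigma$ be the multiset of labelled tuples, with the order of entries forgotten. Given $(\pi,\Sigma)$, there are $e^{o(n)}$ ways to specify the unused points and the bad tuples with their owners. Discard the bad tuples. Then repeatedly remove a block that does not own a bad tuple and contains exactly one remaining entry, together with the tuple of that entry. This identifies the rest of the mantle and the tuples it owns.

What remains to be chosen is the numbering of blocks, points and core tuples, and the order of entries. So at most $e^{o(n)}m!\,N!\,m'!\,d!^{m'}r!^N\prod_{P\in\pi}|P|!$ outcomes in $\mathcal G$ give $(\pi,\Sigma)$. Therefore
\begin{equation}\label{eq:atom}
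\Pr\bigl(\mathcal G\text{ holds and the system is }(\pi,\Sigma)\bigr)\le e^{o(n)}\frac{\omega(\pi)}{n!\,\Xi}.
\end{equation}

\subsection{Completing the rank}
On $\mathcal G$, consider the incidence vectors over $\mathbb F_2$, on the $m+N$ core and mantle blocks, of the core tuples and the mantle tuples that are not bad. The latter are triangular on their owners, so the rank is $m+N-j$ with $j=o(n)$. Choose a basis $H_0$ among these tuples, and blocks $P_1,\dots,P_j$ whose unit vectors complete it to a basis of $\mathbb F_2^{m+N}$.

For $\delta<i\le j$, independently add a \emph{new} tuple with label $1$. It consists of the least points of $P_i$ and of $r$ distinct blocks chosen uniformly from $P_1,\dots,P_{i-1}$. The resulting set $H_1$ has at least $m+N-\delta$ members. The forms $H_1/\pi$ are independent modulo $2$, and hence over $\RR$. Outside $\mathcal G$ we add nothing.

\subsection{Removing extra relations}
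Call a set of $t\ge2$ tuples \emph{dense} if it meets at most $v=\lfloor d(t+1)/2\rfloor$ blocks. Condition on sizes and degrees satisfying (1), put $L=\log^4n$, and fix a set of $v$ blocks. Any $t_1$ specified core tuples lie in this set with probability at most $(Lv/n)^{dt_1}$. At most $2v$ mantle or new tuples have their own block in it. Each of them lies in it with conditional probability at most $(Lv/n)^r$, given the earlier tuples. So the expected number of dense $t$-sets is at most
\[
\binom nv\frac{\bigl(4n(Lv/n)^d\bigr)^t}{t!}\le(CL^d)^t(t/n)^{rt-v}.
\]
Because $d\ge3$, the exponent $rt-v$ is nonnegative for $t=2,3$, and is at least $t/8$ for $t\ge4$. With $t_0=n/(2CL^d)^8$, the sum over $2\le t\le t_0$ is $(\log n)^{O(1)}$. Hence, with probability bounded away from zero, $\mathcal G$ holds and there are at most $\sqrt n$ dense sets of size at most $t_0$. Delete one tuple from each such set contained in $H_1$.

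Suppose that another member of $\A_{|\pi|}$ is a combination, with nonzero coefficients, of $t\ge2$ of the remaining restricted forms. Every block met exactly once lies in its support, so there are at most $d$ such blocks. The $t$ tuples are therefore dense, and $t>t_0$. This gives $O(n^d)$ sets of more than $t_0$ tuples, one for each extra member of the span. A random sample of $\lceil(d+1)(n/t_0)\log n\rceil=(\log n)^{O(1)}$ tuples meets all these sets with positive probability. Delete such a sample. By linear independence, no extra member remains in the span.

The pair is now clean and has more than $\alpha n-3\delta$ tuples. Delete further tuples to obtain a clean pair $(\pi,H)$ with $|H|=s$. In total, $O(\delta)$ members of $H_1$ have been deleted.

\subsection{Counting the outputs}
Fix $(\pi,H)$ and $j=o(n)$. There are $e^{o(n)}$ ways to specify the deleted members of $H_1$ and to say which members of $H_1$ are new. This determines $H_0$. The multiset $\Sigma\setminus H_0$ has $j+O(n^{2/3})$ members, so there are at most $e^{o(n)}n^{dj}/j!$ choices for it. Given the original outcome, the probability that the new tuples form the specified set is at most
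\[
\prod_{\delta<i\le j}\binom{i-1}r^{-1}\le\frac{e^{o(n)}}{j!^{\,r}}.
\]
Since $j=o(n)$, we have $n^{dj}/j!^{\,d}=e^{o(n)}$. By \eqref{eq:atom}, the construction therefore outputs $(\pi,H)$ with probability at most $e^{o(n)}\omega(\pi)/(n!\,\Xi)$. The sum of these probabilities is bounded away from zero, so $\sum\omega(\pi)\ge n!\,\Xi\,e^{-o(n)}$. Equation \eqref{eq:Xi} completes the proof. \qed

\end{document}
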